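\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sW}{{\mathcal W}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\ts}{\times}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\ands}{\quad\mbox{and}\quad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[The twofold Ellis-Gohberg problem for arbitrary data]{The discrete twofold Ellis-Gohberg inverse problem for arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

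\begin{abstract}
The twofold Ellis-Gohberg inverse problem asks to recover a block Hankel operator from four matrix functions in the Wiener class. Ter Horst, Kaashoek and van Schagen solved it under the assumption that the constant terms of two of these functions are invertible. We solve the problem without any assumption on the data. Solvability is characterized by algebraic identities, a divisibility condition on the unit circle, and finitely many conditions on root functions in the disc. The solutions form a finite dimensional affine space. We compute its dimension and give a formula for all its elements. When the constant terms are invertible, the operator conditions of the earlier theorem reduce to pointwise rank conditions. The scalar case and the polynomial case are worked out in detail.
\end{abstract}

\subjclass[2020]{Primary: 47A56; Secondary: 47B35, 47A68, 15A29}
\keywords{Inverse problem, Wiener algebra, Hankel operator, orthogonal matrix functions, root functions, Wiener-Hopf factorization}

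\maketitle

\section{Introduction}

We begin with the notation in which the problem is posed. Let $\BD$ be the open unit disc and $\BT$ its boundary. The Wiener algebra $\sW$ consists of the functions $f=\sum_{j}f_jz^j$ on $\BT$ with $\sum_j|f_j|<\infty$. Allowing only the indices $j\geq0$, $j\leq 0$, $j>0$ or $j<0$ gives the subalgebras $\sW_+$, $\sW_-$, $\sW_{+,0}$ and $\sW_{-,0}$, respectively. We write $f=f_-+f_{+,0}$ with $f_-\in\sW_-$ and $f_{+,0}\in\sW_{+,0}$. A superscript $k\ts l$ indicates matrices of that size, and it is omitted when the size is clear. For a matrix function $f$ we put $f^*(\zeta)=f(\zeta)^*$, $\zeta\in\BT$. Functions in $\sW_+$ are identified with their analytic extensions to $\BD$. In particular, if $f\in\sW_-$ and $\la\in\BD$, then $f^*(\la)$ means $\sum_{j\geq 0}\la^j(f_{-j})^*$.

A \emph{data set} is a quadruple
\begin{equation}\label{data}
\alpha\in \sW_+^{p\ts p}, \quad \beta\in \sW_+^{p\ts q}, \quad \gamma\in \sW_-^{q\ts p}, \quad \delta\in \sW_-^{q\ts q}.
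\end{equation}
The Fourier coefficients of these functions are denoted by $a_j$, $b_j$, $c_j$, $d_j$. The \emph{twofold Ellis-Gohberg (EG) inverse problem} is to determine the functions $g\in\sW_+^{p\ts q}$ for which
\begin{align}
&\alpha+g\gamma-I_p\in\sW_{-,0}\ands g^*\alpha+\gamma\in\sW_{+,0},\label{incl1}\\
&\delta+g^*\beta-I_q\in\sW_{+,0}\ands g\delta+\beta\in\sW_{-,0}.\label{incl2}
\end{align}
By \cite[Theorem 1.2]{KvS13} a solution can exist only if
\begin{equation}\label{ids}
\alpha^*\alpha-\gamma^*\gamma=a_0,\quad \delta^*\delta-\beta^*\beta=d_0,\quad \alpha^*\beta=\gamma^*\delta .
\end{equation}

The problem originates in the work of Ellis and Gohberg \cite{EG92} on scalar functions; see also \cite{EG03}. The onefold problem, in which only \eqref{incl1} is required, is studied for matrix functions in \cite{EGL95,KvS14}. For the twofold matrix problem the basic result is due to ter Horst, Kaashoek and van Schagen \cite[Theorem 4.1]{HKS1}. It assumes that \emph{$a_0$ and $d_0$ are invertible}. It states that a solution then exists if and only if \eqref{ids} holds and two operators $M_{11}$ and $M_{22}$, recalled in Section \ref{sec:regular}, are one-to-one. The solution is unique and is found by inverting one of these operators. The abstract version in \cite{HKS2} keeps the invertibility assumption. In the versions on the real line \cite{HKS2,HKS3,KvS19} the counterparts of $a_0$ and $d_0$ are identity matrices.

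In the present paper the assumption is removed. Theorem \ref{thm:main} gives necessary and sufficient conditions for solvability for every data set \eqref{data}, and Theorem \ref{thm:all} describes all solutions. The answer has features that are absent in the invertible case. Zeros of the data on $\BT$ are allowed, but they have to be of polynomial type. Zeros in $\BD$ are allowed too, and they can destroy uniqueness. The set of solutions is always finite dimensional, and every finite dimension occurs. For invertible $a_0$ and $d_0$ we obtain a criterion and a formula in which no operators appear (Theorem \ref{thm:regular}).

\medskip
\noindent\textbf{The operator problem and the method.}
Let $G=[g_{i-j}]_{i\geq0,\,j\leq0}$ be the block Hankel operator of $g$, acting between the corresponding $\ell^2$-spaces, and let $a,b,c,d$ be the columns of Fourier coefficients of the data. Then \eqref{incl1} and \eqref{incl2} say that
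\begin{equation}\label{Omega}
\Omega\begin{bmatrix}a&b\\c&d\end{bmatrix}=\begin{bmatrix}\varepsilon_+&0\\0&\varepsilon_-\end{bmatrix},\qquad\mbox{where}\quad \Omega=\begin{bmatrix}I&G\\G^*&I\end{bmatrix}.
\end{equation}
Here the columns $\varepsilon_\pm$ have an identity matrix in position $0$ and zeros elsewhere. The approach of \cite{HKS1,HKS2} is to express $\Omega^{-1}$ in terms of the data. For general data this is impossible: $\Omega$ need not be determined by the data, and it need not be invertible (Examples \ref{ex:power} and \ref{ex:boundary}).

Instead, we use the spectral subspaces of $a_0$ and $d_0$ to write down a function which satisfies \eqref{incl1} and \eqref{incl2} up to finitely many poles. These poles are then removed one at a time. The second step rests on known ideas. Reducing an inverse problem for orthogonal matrix functions to a two-sided linear equation, and treating that equation by means of root functions, goes back to Gohberg and Lerer \cite{GL88} and Gohberg, Kaashoek and Lerer \cite{GKL07}; for the onefold EG problem see \cite{KvS14}. The use of Smith forms for two-sided equations is due to Roth \cite{Roth}. What is new here is the construction in the first step, and the fact that its hypothesis, condition (E2) below, is necessary. Together these show that the problem is finite dimensional, even if $\det\alpha$ and $\det\delta$ vanish identically.

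\medskip
\noindent\textbf{Contents.}
Section \ref{sec:prelim} collects the facts about Wiener class functions that we use. The main theorems are stated in Section \ref{sec:main}. Section \ref{sec:towards} contains four auxiliary results, from which Theorems \ref{thm:main} and \ref{thm:all} are derived in Section \ref{sec:proof}. The invertible case is treated in Section \ref{sec:regular}. Section \ref{sec:scalar} deals with scalar data and examples, and Section \ref{sec:poly} with polynomial data.

\section{Preliminaries on Wiener class functions}\label{sec:prelim}

We rely on three classical results.

\smallskip
\noindent\emph{Wiener's theorem.} Finitely many functions in $\sW$ without a common zero on $\BT$ generate $\sW$ as an ideal. The same holds for $\sW_+$, with the closed disc in place of $\BT$. In particular, a single function without zeros is invertible.

\smallskip
\noindent\emph{Wiener-Hopf factorization} \cite{GK58}. If $L\in\sW^{n\ts n}$ and $\det L$ has no zero on $\BT$, then $L=L_-\Delta L_+$, where $L_\pm$ is invertible in $\sW_\pm^{n\ts n}$ and $\Delta$ is diagonal with integer powers of $z$ on the diagonal.

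\smallskip
\noindent\emph{The local Smith form.} Let $H$ be a matrix function analytic at $\la$, and let $k$ be its maximal rank near $\la$. Multiplying $H$ on both sides by square matrix functions that are analytic and invertible at $\la$, one can make the first $k$ diagonal entries nonnegative powers of $z-\la$ and all other entries zero. The $k$ exponents are unique up to order and are called the \emph{partial multiplicities} of $H$ at $\la$. They are all zero if and only if $\rank H(\la)=k$.

\smallskip
Let $\sM$ be the set of all $f\in\sW$ such that $\tau f\in\sW_+$ for some nonzero polynomial $\tau$. This is an algebra, and it is clear from the definition that
\begin{equation}\label{cancel}
f\in\sW,\quad \tau f\in\sM\ \mbox{ for a polynomial }\tau\neq0\quad\Longrightarrow\quad f\in\sM .
\end{equation}
By $\sR$ we denote the space of rational functions that vanish at infinity and have all their poles in $\BD$. Note that $\sR\subset\sW_{-,0}$.

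\begin{lem}\label{lem:M}
We have $\sM=\sW_+\dot+\sR$. Thus each $f\in\sM$ extends meromorphically to $\BD$ with finitely many poles, and $f\in\sW_+$ if and only if there are no poles. If $f\in\sM$ has no zero on $\BT$, then $f$ has finitely many zeros in $\BD$ and $1/f\in\sM$.
\end{lem}

\begin{proof}
Obviously $\sW_++\sR\subset\sM$. Let $f\in\sM\cap\sW_{-,0}$, and let $\tau f\in\sW_+$. The Fourier coefficients of $\tau f$ with index at least $\deg\tau$ vanish. Hence $\tau f$ is a polynomial and $f$ is rational. Since $f\in\sW_{-,0}$, it follows that $f\in\sR$. This proves the decomposition.

Now let $f\in\sM$ have no zero on $\BT$. By the first part there is a polynomial $\tau$ without zeros on $\BT$ such that $\tau f\in\sW_+$. The function $\tau f$ has finitely many zeros in $\BD$. Dividing them out we get $\tau f=\tau_1f_1$, with $\tau_1$ a polynomial and $f_1$ invertible in $\sW_+$. So $1/f\in\sW$ and $\tau_1/f=\tau/f_1\in\sW_+$.
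\end{proof}

The extension to $\BD$ respects sums and products. Therefore identities between elements of $\sM$ remain valid in $\BD$.

\section{The solution of the inverse problem}\label{sec:main}

Given a data set \eqref{data}, put $n=p+q$ and
\begin{gather*}
A=\begin{bmatrix}\alpha&\beta\end{bmatrix}\in\sW_+^{p\ts n},\quad
B=\begin{bmatrix}\gamma^*\\ \delta^*\end{bmatrix}\in\sW_+^{n\ts q},\quad
\Theta=\begin{bmatrix}A\\B^*\end{bmatrix}=\begin{bmatrix}\alpha&\beta\\ \gamma&\delta\end{bmatrix},\\
D=\begin{bmatrix}a_0&0\\0&-d_0\end{bmatrix},\quad
E_1=\begin{bmatrix}I_p\\0\end{bmatrix}\in\BC^{n\ts p},\quad
E_2=\begin{bmatrix}0&I_q\end{bmatrix}\in\BC^{q\ts n}.
\end{gather*}
In this notation \eqref{ids} reads
\begin{equation}\label{ids2}
A^*A-BB^*=D ,
\end{equation}
and it implies that $D$ is selfadjoint. If in addition $b_0=c_0^*$, then the function
\begin{equation}\label{defC}
C=\frac1z\,(D-E_1A+BE_2)=\frac1z\begin{bmatrix}a_0-\alpha&\gamma^*-\beta\\0&\delta^*-d_0\end{bmatrix}
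\end{equation}
belongs to $\sW_+^{n\ts n}$. Finally, let $r=\dim\Ker a_0$, choose a $p\ts r$ matrix $N$ whose columns form a basis of $\Ker a_0$, and put
\[
F=\begin{bmatrix}\alpha N\\ \gamma N\end{bmatrix}=\Theta E_1N\in\sW^{n\ts r}.
\]
The determinant of an empty matrix is $1$. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\{\alpha,\beta,\gamma,\delta\}$ be an arbitrary data set. The twofold EG inverse problem for these data is solvable if and only if the following three conditions hold.
\begin{itemize}
\item[\textup{(E1)}] The identities \eqref{ids} are satisfied, and $b_0=c_0^*$.
\item[\textup{(E2)}] One has $\dim\Ker d_0=r$, and the $r\ts r$ minors of $F$ are of the form $\pi f_1,\ldots,\pi f_m$, where $\pi$ is a nonzero polynomial and $f_1,\ldots,f_m\in\sW$ have no common zero on $\BT$.
\item[\textup{(E3)}] Let $\la\in\BD$ and $k\geq1$, and let the column $u$ and the row $v$ be analytic at $\la$. If $Au$ and $vB$ vanish at $\la$ to order at least $k$, then so does $vCu$.
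\end{itemize}
\end{thm}

\begin{rem}
Condition (E2) does not depend on the choice of $N$, and it is void if $a_0$ and $d_0$ are invertible. Its second half holds with $\pi=1$ whenever $\alpha N$ is one-to-one at each point of $\BT$. In general one may take $\pi$ monic with all its zeros on $\BT$. There is then at most one candidate for $\pi$, because the ratio of $\det F^*F$ and $|\pi|^2$ has to be bounded and bounded away from zero.
\end{rem}

\begin{rem}
In the presence of (E1) and (E2), condition (E3) is a finite test. It has to be checked only at the points where $A$ or $B$ fails to have full rank, and there are finitely many of these. At each of them it says that finitely many Taylor coefficients vanish. See Proposition \ref{prop:sigma}(i) and Lemma \ref{lem:local}(c). For $\la\neq0$ formula \eqref{defC} shows that $C$ may be replaced in (E3) by the constant matrix $D$.
\end{rem}

Next we describe the solutions. Assume (E1) and (E2). Let the columns of $T_+$ and $T_-$ be bases of the positive and the negative spectral subspace of $D$, normalized by $T_\pm^*DT_\pm=\pm I$. Define the constant matrices
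\begin{equation}\label{defTS}
T=\begin{bmatrix}T_+&E_1N\end{bmatrix}\ands S=\begin{bmatrix}T_-&E_1N\end{bmatrix}.
\end{equation}
Proposition \ref{prop:sigma} will show that $AT$ and $S^*B$ are square, that the set
\[
\Lambda=\{0\}\cup\{\la\in\BD\mid \det(A(\la)T)\det(S^*B(\la))=0\}
\]
is finite, and that the formulas
\begin{equation}\label{defsigma}
\begin{gathered}
\sigma=B^*T(AT)^{-1},\\
\phi=\frac1z\big(DT(AT)^{-1}-E_1\big),\qquad \psi=-\frac1z\big((S^*B)^{-1}S^*D+E_2\big)
\end{gathered}
\end{equation}
define functions $\sigma\in\sW^{q\ts p}$, $\phi\in\sM^{n\ts p}$ and $\psi\in\sM^{q\ts n}$.

Fix $\la\in\BD$. Let $\kappa_j=\kappa_j(\la)$, $1\leq j\leq p$, and $\mu_i=\mu_i(\la)$, $1\leq i\leq q$, be the partial multiplicities at $\la$ of $A$ and $B$, respectively. Choose $U_1,U_2,V_1,V_2$, analytic and invertible at $\la$, such that
\begin{equation}\label{smith}
U_1AU_2=\begin{bmatrix}\diag\big((z-\la)^{\kappa_j}\big)&0\end{bmatrix},\qquad
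V_1BV_2=\begin{bmatrix}\diag\big((z-\la)^{\mu_i}\big)\\0\end{bmatrix}.
\end{equation}
Put $\wt\phi=V_1\phi U_1^{-1}$ and $\wt\psi=V_2^{-1}\psi U_2$. The free parameters at $\la$ are scalar polynomials
\begin{equation}\label{param}
x^\la_{ij},\qquad \deg x^\la_{ij}<\min(\mu_i,\kappa_j)\qquad(1\leq i\leq q,\ 1\leq j\leq p),
\end{equation}
where $x^\la_{ij}=0$ if the minimum is zero. Given these, let $\rho_\la$ be the principal part at $\la$ of $V_2[y_{ij}]U_1$, where
\begin{equation}\label{defy}
y_{ij}=\begin{cases}(z-\la)^{-\mu_i}\big(x^\la_{ij}-\wt\phi_{ij}\big)&\mbox{if }\mu_i\leq\kappa_j,\\[.1cm]
(z-\la)^{-\kappa_j}\big(x^\la_{ij}-\wt\psi_{ij}\big)&\mbox{if }\mu_i>\kappa_j.\end{cases}
\end{equation}

\begin{thm}\label{thm:all}
Assume \textup{(E1)--(E3)}. Then the formula
\begin{equation}\label{allsol}
g^*=-\sigma_-+z\sum_{\la\in\Lambda}\rho_\la
\end{equation}
sets up a one-to-one correspondence between the families of polynomials \eqref{param}, $\la\in\Lambda$, and the solutions $g$ of the twofold EG inverse problem. In particular, any two solutions differ by a rational function, and the solutions form an affine space of complex dimension
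\begin{equation}\label{dim}
\sum_{\la\in\BD}\ \sum_{i=1}^q\sum_{j=1}^p\min\big(\mu_i(\la),\kappa_j(\la)\big)<\infty .
\end{equation}
The solution is unique if and only if there is no $\la\in\BD$ at which both $\rank A(\la)<p$ and $\rank B(\la)<q$.
\end{thm}

If $a_0$ and $d_0$ are positive definite, then $\sigma=\gamma\alpha^{-1}$. So \eqref{allsol} extends the formula of \cite[Proposition 8.1]{HKS1} for the strictly contractive case, where the rational term is absent. For general invertible $a_0$ and $d_0$ the results take the following form.

\begin{thm}\label{thm:regular}
Assume that $a_0$ and $d_0$ are invertible. Then the twofold EG inverse problem is solvable if and only if \eqref{ids} holds and
\begin{equation}\label{ranks}
\rank A(\la)=p\ands \rank B(\la)=q\qquad\mbox{for all }\la\in\BD .
\end{equation}
In that case there exist $X\in\sW_+^{n\ts p}$ and $Y\in\sW_+^{q\ts n}$ with $AX=I_p$ and $YB=I_q$. For any such $X$ and $Y$ the unique solution is given by
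\begin{equation}\label{bezout}
g^*=\big((E_2-B^*)X\big)_-=\big(Y(E_1-A^*)\big)_- .
\end{equation}
\end{thm}

\section{Towards the proofs of the theorems}\label{sec:towards}

The first lemma rewrites the problem. It includes a short proof of the known identities \eqref{ids}.

\begin{lem}\label{lem:reform}
For $g\in\sW_+^{p\ts q}$ put $\Phi=A^*+Bg^*$ and $\Psi=B^*+g^*A$. Then $g$ is a solution if and only if
\begin{equation}\label{reform}
\Phi-E_1\in\sW_{+,0}\ands\Psi-E_2\in\sW_{+,0}.
\end{equation}
In that case \textup{(E1)} and \textup{(E3)} hold, and
\begin{equation}\label{sylv}
\Phi A-B\Psi=D.
\end{equation}
\end{lem}

\begin{proof}
The first statement follows from
\[
\Phi^*=\begin{bmatrix}\alpha+g\gamma&\beta+g\delta\end{bmatrix}\ands\Psi=\begin{bmatrix}\gamma+g^*\alpha&\delta+g^*\beta\end{bmatrix}.
\]
Assume \eqref{reform}. The function $\Phi A-B\Psi=A^*A-BB^*$ belongs to $\sW_+$ and is selfadjoint on $\BT$. Hence it is constant, and equal to
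\[
E_1A(0)-B(0)E_2=\begin{bmatrix}a_0&b_0-c_0^*\\0&-d_0^*\end{bmatrix}.
\]
This matrix is therefore selfadjoint, which gives (E1) and \eqref{sylv}. Now
\[
C=\frac{\Phi-E_1}{z}\,A-B\,\frac{\Psi-E_2}{z},
\]
and both fractions are analytic in $\BD$. Multiplying by $v$ on the left and by $u$ on the right we obtain (E3).
\end{proof}

\begin{lem}\label{lem:det}
Assume \eqref{ids2}, and let $T_\pm$ be as in Section \ref{sec:main}, with $n_\pm$ columns. Let $K$ be an $n\ts l$ matrix with $DK=0$, and put
\[
H_+=A\begin{bmatrix}T_+&K\end{bmatrix},\qquad H_-=B^*\begin{bmatrix}T_-&K\end{bmatrix}.
\]
Then at every point of $\BT$
\begin{equation}\label{detest}
\det H_\pm^*H_\pm\geq2^{-l}\det\big((\Theta K)^*\Theta K\big).
\end{equation}
If $\Theta K$ is one-to-one at some point of $\BT$, then
\begin{equation}\label{inertia}
n_++l\leq p,\qquad n_-+l\leq q,\qquad 2l\leq\dim\Ker D .
\end{equation}
\end{lem}

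\begin{proof}
Fix a point of $\BT$. From $A^*A=D+BB^*$ and $BB^*=-D+A^*A$ we see that, for either sign,
\[
H_\pm^*H_\pm=\begin{bmatrix}I&0\\0&0\end{bmatrix}+\begin{bmatrix}Q_{11}&Q_{12}\\Q_{21}&Q_{22}\end{bmatrix},
\]
where the second matrix is positive semidefinite and
\[
Q_{22}=K^*A^*AK=K^*BB^*K=\tfrac12(\Theta K)^*\Theta K .
\]
If $Q_{22}$ is singular, then \eqref{detest} is trivial. Otherwise the Schur complement $Q_{11}-Q_{12}Q_{22}^{-1}Q_{21}$ is positive semidefinite, and
\[
\det H_\pm^*H_\pm=\det Q_{22}\,\det\big(I+Q_{11}-Q_{12}Q_{22}^{-1}Q_{21}\big)\geq\det Q_{22}.
\]
This proves \eqref{detest}. At a point where $\Theta K$ is one-to-one, so are $H_+$ and $H_-$. These matrices have $p$ and $q$ rows, which yields the first two inequalities in \eqref{inertia}. The third is their sum, because $n_++n_-=n-\dim\Ker D$.
\end{proof}

The next proposition says that $-\sigma$, in the role of $g^*$, satisfies \eqref{reform} up to finitely many poles.

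\begin{prop}\label{prop:sigma}
Assume \textup{(E1)} and \textup{(E2)}. Then the following holds.
\begin{itemize}
\item[\textup{(i)}] The functions $AT$ and $S^*B$ are square, and their determinants have finitely many zeros in the closed unit disc.
\item[\textup{(ii)}] The function $\sigma$ in \eqref{defsigma} extends by continuity to an element of $\sW^{q\ts p}$.
\item[\textup{(iii)}] The functions $\phi$ and $\psi$ in \eqref{defsigma} have their entries in $\sM$, and
\begin{gather}
A^*-B\sigma=E_1+z\phi,\qquad B^*-\sigma A=E_2+z\psi,\label{phipsi}\\
\phi A-B\psi=C.\label{sylvC}
\end{gather}
\end{itemize}
\end{prop}

\begin{proof}
We proceed in three steps, one for each item.

\smallskip\noindent\textsc{Step 1.}
By (E2) and the Cauchy-Binet formula there is an $\epsilon>0$ such that
\begin{equation}\label{lowerF}
\det F^*F=|\pi|^2\big(|f_1|^2+\cdots+|f_m|^2\big)\geq\epsilon|\pi|^2\quad\mbox{on }\BT .
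\end{equation}
Apply Lemma \ref{lem:det} with $K=E_1N$. Since $\dim\Ker D=2r$, all three inequalities in \eqref{inertia} are equalities. So $T$ has $p$ columns and $S$ has $q$ columns.

The last $r$ columns of $\Theta T$, and also those of $\Theta S$, form the matrix $F$. Laplace expansion along these columns shows that
\begin{equation}\label{minors}
\mbox{all $p\ts p$ minors of $\Theta T$ and all $q\ts q$ minors of $\Theta S$ belong to $\pi\sW$.}
\end{equation}
In particular $\det(AT)=\pi w_1$ and $\det(B^*S)=\pi w_2$ with $w_1,w_2\in\sW$. By \eqref{detest} and \eqref{lowerF} we have $|w_i|^2\geq2^{-r}\epsilon$ outside the zeros of $\pi$, and by continuity on all of $\BT$. Let $\nu=\deg\pi$, and let $\wt\pi$ be the polynomial $z^\nu\pi^*$. Then
\begin{equation}\label{w12}
\pi w_1=\det(AT)\in\sW_+\ands\wt\pi w_2^*=z^\nu\det(S^*B)\in\sW_+ .
\end{equation}
Hence $w_1$ and $w_2^*$ belong to $\sM$. By Lemma \ref{lem:M} they are invertible in $\sM$ and have finitely many zeros in $\BD$. Item (i) now follows from \eqref{w12}.

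\smallskip\noindent\textsc{Step 2.}
By Cramer's rule each entry of $B^*T(AT)^{-1}$ is, up to sign, a $p\ts p$ minor of $\Theta T$ divided by $\pi w_1$. Thus item (ii) follows from \eqref{minors} and the invertibility of $w_1$.

\smallskip\noindent\textsc{Step 3.}
We have $\sigma AT=B^*T$. Since $S^*DT=0$, identity \eqref{ids2} gives $S^*A^*AT=S^*BB^*T=S^*B\sigma AT$, and so $S^*A^*=S^*B\sigma$. Using \eqref{ids2} again we obtain
\[
(A^*-B\sigma)AT=DT\ands S^*B(B^*-\sigma A)=-S^*D .
\]
These are the identities \eqref{phipsi}. Together with \eqref{w12} they also give
\begin{align*}
\pi(A^*-B\sigma)&=w_1^{-1}DT\adj(AT),\\
\wt\pi(B^*-\sigma A)&=-z^\nu(w_2^*)^{-1}\adj(S^*B)S^*D,
\end{align*}
where $\adj$ denotes the adjugate. The right hand sides have entries in $\sM$, while $A^*-B\sigma$ and $B^*-\sigma A$ have entries in $\sW$. By \eqref{cancel} and \eqref{phipsi}, the entries of $\phi$ and $\psi$ are in $\sM$. Finally,
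\[
z(\phi A-B\psi)=(A^*-B\sigma-E_1)A-B(B^*-\sigma A-E_2)=D-E_1A+BE_2,
\]
which is \eqref{sylvC}.
\end{proof}

It remains to see when the poles can be removed. A $q\ts p$ matrix function $\rho$ that is meromorphic at $\la\in\BD$ will be called \emph{admissible at $\la$} if both $\phi+B\rho$ and $\psi+\rho A$ are analytic at $\la$. This property depends only on the principal part of $\rho$ at $\la$.

\begin{lem}\label{lem:local}
Assume \textup{(E1)} and \textup{(E2)}, and fix $\la\in\BD$. In the notation of \eqref{smith}, put $\wt C=V_1CU_2$, and set $\kappa_j=\infty$ for $p<j\leq n$ and $\mu_i=\infty$ for $q<i\leq n$. The following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] There exists a function that is admissible at $\la$.
\item[\textup{(b)}] Condition \textup{(E3)} holds at the point $\la$.
\item[\textup{(c)}] If $i\leq q$ or $j\leq p$, then $\wt C_{ij}$ vanishes at $\la$ to order at least $\min(\mu_i,\kappa_j)$.
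\end{itemize}
In that case the map that sends the polynomials \eqref{param} to $\rho_\la$ is a bijection onto the set of principal parts of the functions admissible at $\la$.
\end{lem}

\begin{proof}
By \eqref{sylvC} we have $C=(\phi+B\rho)A-B(\psi+\rho A)$ for every $\rho$. Hence (a) implies (b). To get (c) from (b), take for $u$ the $j$-th column of $U_2$ and for $v$ the $i$-th row of $V_1$.

Assume (c), and write $t=z-\la$. Multiplying \eqref{sylvC} by $V_1$ on the left and $U_2$ on the right gives
\begin{equation}\label{entries}
\wt C_{ij}=t^{\kappa_j}\wt\phi_{ij}-t^{\mu_i}\wt\psi_{ij},
\end{equation}
where the first term is absent if $j>p$ and the second is absent if $i>q$. Put $\wt\rho=V_2^{-1}\rho U_1^{-1}$. The function $\rho$ is admissible if and only if $V_1(\phi+B\rho)U_1^{-1}$ and $V_2^{-1}(\psi+\rho A)U_2$ are analytic at $\la$. The entries of these two matrices are
\begin{gather}
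\wt\phi_{ij}\quad(i>q,\ j\leq p),\qquad\wt\psi_{ij}\quad(i\leq q,\ j>p),\label{outer}\\
\xi_{ij}=\wt\phi_{ij}+t^{\mu_i}\wt\rho_{ij},\qquad\eta_{ij}=\wt\psi_{ij}+t^{\kappa_j}\wt\rho_{ij}\qquad(i\leq q,\ j\leq p).\notag
\end{gather}
By \eqref{entries} the functions in \eqref{outer} equal $t^{-\kappa_j}\wt C_{ij}$ and $-t^{-\mu_i}\wt C_{ij}$, respectively. So they are analytic by (c). For the other entries \eqref{entries} gives
\[
t^{\kappa_j}\xi_{ij}-t^{\mu_i}\eta_{ij}=\wt C_{ij}.
\]
If $\mu_i\leq\kappa_j$, this identity and (c) show that $\eta_{ij}$ is analytic as soon as $\xi_{ij}$ is. If $\mu_i>\kappa_j$, then $\xi_{ij}$ is analytic as soon as $\eta_{ij}$ is. Thus $\rho$ is admissible if and only if each $\wt\rho_{ij}$ differs by an analytic function from a function $y_{ij}$ of the form \eqref{defy}. The polynomial $x^\la_{ij}$ is then uniquely determined: it is a Taylor polynomial of $\xi_{ij}$ in the first case and of $\eta_{ij}$ in the second. Two functions $\rho$ have the same principal part if and only if the corresponding functions $\wt\rho$ do. This proves (a) and the final statement.
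\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proof}

The two theorems are proved together. Part 1 gives the necessity of (E1)--(E3). Part 2 gives their sufficiency and the description of the solutions.

\smallskip\noindent\textsc{Part 1.}
Let $g$ be a solution. Conditions (E1) and (E3) hold by Lemma \ref{lem:reform}, so only (E2) has to be proved.

\smallskip\noindent\textsc{Step 1.1.}
We show that $r'=\dim\Ker d_0$ equals $r$. By \eqref{incl1} and \eqref{incl2} the determinants of $\alpha+g\gamma$ and $\delta+g^*\beta$ have zeroth Fourier coefficient $1$. So neither vanishes identically on $\BT$. Consequently each of the two block columns of $\Theta$ is one-to-one at some point of $\BT$. In particular this is true of $F$. Let the columns of $N'$ be a basis of $\Ker d_0$. Lemma \ref{lem:det}, applied with $K=E_1N$ and with $K=E_2^*N'$, gives $2r\leq r+r'$ and $2r'\leq r+r'$. Thus $r=r'$.

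\smallskip\noindent\textsc{Step 1.2.}
We show that $\Theta=\Xi R$, with $\Xi$ invertible in $\sW^{n\ts n}$ and $R$ a matrix polynomial. Put
\[
L_1=\begin{bmatrix}I_p&0\\g^*&I_q\end{bmatrix}\ands L_2=\begin{bmatrix}I_p&g\\0&I_q\end{bmatrix}.
\]
By Lemma \ref{lem:reform},
\[
L_1\Theta=\begin{bmatrix}A\\ \Psi\end{bmatrix}\in\sW_+^{n\ts n}\ands L_2\Theta=\begin{bmatrix}\Phi^*\\B^*\end{bmatrix}\in\sW_-^{n\ts n}.
\]
The function $L_2L_1^{-1}$ has determinant $1$, so it has a Wiener-Hopf factorization $L_-\Delta L_+$. Then
\[
R:=L_+L_1\Theta=\Delta^{-1}L_-^{-1}L_2\Theta .
\]
The first expression shows that $R\in\sW_+^{n\ts n}$. The second shows that the Fourier coefficients of $R$ with large positive index vanish. Hence $R$ is a polynomial, and we take $\Xi=(L_+L_1)^{-1}$.

\smallskip\noindent\textsc{Step 1.3.}
Let $P=RE_1N$. Then $F=\Xi P$ and $P=\Xi^{-1}F$. By the Cauchy-Binet formula, the $r\ts r$ minors of $F$ generate the same ideal of $\sW$ as those of $P$. The latter are polynomials, and by Step 1.1 they are not all zero. So this ideal is $\pi\sW$, where $\pi\neq0$ is their greatest common divisor. Write the minors of $F$ as $\pi f_1,\ldots,\pi f_m$. There are $h_1,\ldots,h_m\in\sW$ with $\pi=\sum_i h_i\pi f_i$. By continuity $\sum_i h_if_i=1$ on $\BT$, so the $f_i$ have no common zero. This proves (E2).

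\smallskip\noindent\textsc{Part 2.}
Now assume (E1)--(E3).

\smallskip\noindent\textsc{Step 2.1.}
The formula
\begin{equation}\label{grho}
g^*=-\sigma_-+z\rho
\end{equation}
defines a bijection between the functions $g\in\sW_+^{p\ts q}$ and the functions $\rho\in\sW_{-,0}^{q\ts p}$. We claim that $g$ is a solution if and only if $\rho$ belongs to $\sR^{q\ts p}$ and is admissible at every point of $\BD$.

Since $g^*=z\rho-\sigma+\sigma_{+,0}$, the identities \eqref{phipsi} give
\begin{align*}
A^*+Bg^*-E_1&=z(\phi+B\rho)+B\sigma_{+,0},\\
B^*+g^*A-E_2&=z(\psi+\rho A)+\sigma_{+,0}A .
\end{align*}
The last term in each line belongs to $\sW_{+,0}$. By Lemma \ref{lem:reform}, therefore, $g$ is a solution if and only if
\begin{equation}\label{nopoles}
\phi+B\rho\in\sW_+\ands\psi+\rho A\in\sW_+ .
\end{equation}
If \eqref{nopoles} holds, then $\rho A$ has entries in $\sM$. By \eqref{w12} the same is true of
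\[
\pi\rho=w_1^{-1}(\rho A)T\adj(AT).
\]
By \eqref{cancel} and Lemma \ref{lem:M} the entries of $\rho$ lie in $\sM\cap\sW_{-,0}=\sR$. On the other hand, for any $\rho\in\sR^{q\ts p}$ the two functions in \eqref{nopoles} have entries in $\sM$. They belong to $\sW_+$ if and only if they have no poles in $\BD$. The claim follows.

\smallskip\noindent\textsc{Step 2.2.}
A function in $\sR^{q\ts p}$ is the sum of its principal parts, and these can be prescribed arbitrarily at finitely many points of $\BD$. If $\la\in\BD\setminus\Lambda$, then $\phi$ and $\psi$ are analytic at $\la$ and $A(\la)T$ is invertible. Hence $\rho$ is admissible at such a point if and only if it is analytic there. If $\la\in\Lambda$, then by (E3) and Lemma \ref{lem:local} admissible principal parts exist. They are precisely the functions $\rho_\la$, and each arises from exactly one choice of the polynomials \eqref{param}. In view of Step 2.1, solutions exist and \eqref{allsol} parametrizes them bijectively.

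The function $g^*$ depends affinely on the parameters, and counting their coefficients gives \eqref{dim}. Points outside $\Lambda$ contribute nothing to this sum. The sum is zero if and only if at each point of $\BD$ either all $\kappa_j$ or all $\mu_i$ vanish. This is the stated criterion for uniqueness. \qed

\section{Proof of Theorem \ref{thm:regular}}\label{sec:regular}

In this section $a_0$ and $d_0$ are invertible, so $D$ is invertible.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
If a solution exists, then \eqref{ids} holds by Lemma \ref{lem:reform}. Moreover, \eqref{sylv} gives $n\leq\rank A(\la)+\rank B(\la)$ for $\la\in\BD$, which is \eqref{ranks}.

Conversely, assume \eqref{ids} and \eqref{ranks}. With $J=\diag(I_p,-I_q)$ we have $\Theta^*J\Theta=D$. Hence $\Theta$ is invertible on $\BT$ and $\Theta D^{-1}\Theta^*=J$, as in \cite[Section 5]{HKS1}. The upper right block of this identity is $AD^{-1}B=0$, and evaluation at $0$ gives $c_0^*-b_0=0$. So (E1) holds. Condition (E2) is void. By \eqref{ranks} all partial multiplicities are zero, so (E3) holds by Lemma \ref{lem:local}(c). According to Theorems \ref{thm:main} and \ref{thm:all} there is a unique solution $g$.

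Since $\Theta$ is invertible on $\BT$, the function $A$ has rank $p$ on the closed disc. Write its $p\ts p$ submatrices as $AZ_i$, with $Z_i$ constant. By Wiener's theorem $\sum_ih_i\det(AZ_i)=1$ for certain $h_i\in\sW_+$. Then $X=\sum_ih_iZ_i\adj(AZ_i)$ is a right inverse of $A$. A left inverse $Y$ of $B$ is obtained in the same way. For any such $X$ and $Y$, \eqref{reform} shows that
\[
(\Psi-E_2)X=g^*-(E_2-B^*)X\ands Y(\Phi-E_1)=g^*-Y(E_1-A^*)
\]
belong to $\sW_{+,0}$. This proves \eqref{bezout}.
\end{proof}

We now compare \eqref{ranks} with the conditions in \cite[Theorem 4.1]{HKS1}. Let $P_+$ and $P_-$ be the orthogonal projections of $L^2(\BT)$ onto the closed spans $H^2_+$ of $\{z^j\}_{j\geq0}$ and $H^2_-$ of $\{z^j\}_{j\leq0}$. After Fourier transformation the operators in that theorem become
\begin{align*}
M_{11}x&=\alpha a_0^{-1}P_+(\alpha^*x)-z\beta d_0^{-1}P_+(z^{-1}\beta^*x),&&x\in H^2_+(\BC^p),\\
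M_{22}y&=\delta d_0^{-1}P_-(\delta^*y)-z^{-1}\gamma a_0^{-1}P_-(z\gamma^*y),&&y\in H^2_-(\BC^q).
\end{align*}

\begin{prop}
Assume \eqref{ids}. Then $M_{11}$ is one-to-one if and only if $\rank A=p$ throughout $\BD$, and $M_{22}$ is one-to-one if and only if $\rank B=q$ throughout $\BD$.
\end{prop}

\begin{proof}
Put $A_1=\begin{bmatrix}\alpha&z\beta\end{bmatrix}$ and $A_2=\begin{bmatrix}\gamma&z\delta\end{bmatrix}$. Then $A_1^*A_1-A_2^*A_2=D$, and $M_{11}x=A_1u$ with $u=D^{-1}P_+(A_1^*x)$. If $A_1u=0$, then
\[
\|A_2u\|^2=-\langle Du,u\rangle=-\langle x,A_1u\rangle=0,
\]
and so $Du=A_1^*A_1u-A_2^*A_2u=0$. Thus $\Ker M_{11}$ is the orthogonal complement of $A_1H^2_+(\BC^n)$ in $H^2_+(\BC^p)$.

Since $a_0$ is invertible, $A_1$ and $A$ have the same rank at each point of the closed disc, and on $\BT$ this rank is $p$. If it is $p$ in $\BD$ as well, then $A_1$ has a right inverse in $\sW_+$ and the complement is trivial. If $e^*A_1(\la)=0$ for some $\la\in\BD$ and some vector $e\neq0$, then the complement contains $(1-\bar\la z)^{-1}e$. This proves the first statement. The second follows by applying the first to the data set $\{\delta(1/z),\gamma(1/z),\beta(1/z),\alpha(1/z)\}$.
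\end{proof}

\section{The scalar case and examples}\label{sec:scalar}

For scalar data with $a_0d_0\neq0$ the answer is given by Theorem \ref{thm:regular}; compare \cite[Section 4]{EG92}. In the remaining case (E3) reduces to three limits at the origin.

\begin{thm}\label{thm:scalar}
Let $p=q=1$ and $a_0d_0=0$. The twofold EG inverse problem is solvable if and only if
\begin{itemize}
\item[\textup{(i)}] $a_0=d_0=0$ and \eqref{ids} holds;
\item[\textup{(ii)}] $\alpha=\pi f_1$ and $\gamma=\pi f_2$, with $\pi$ a nonzero polynomial and $f_1,f_2$ invertible in $\sW$;
\item[\textup{(iii)}] $\beta\not\equiv0$, and the quotients $\alpha/\beta$, $\gamma^*/\beta$, $\delta^*/\beta$ have the limits $0$, $1$, $0$, respectively, at the origin.
\end{itemize}
In that case the dimension of the set of solutions is the number of common zeros of $\alpha$, $\beta$, $\gamma^*$, $\delta^*$ in $\BD$, counted with multiplicity.
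\end{thm}

\begin{proof}
Item (i) implies $|\alpha|=|\gamma|$ on $\BT$. It follows that (E1) and (E2) together are equivalent to (i), (ii) and $b_0=c_0^*$. The last equality is a consequence of (iii). So it suffices to show that, given (E1) and (E2), condition (E3) is equivalent to (iii).

Since $D=0$, we have $\phi=-E_1/z$ and $\psi=-E_2/z$. Hence $\rho=0$ is admissible at every $\la\neq0$. A function $\rho$ is admissible at $0$ if and only if the products of $z\rho$ with $\alpha$, $\beta$, $\gamma^*$, $\delta^*$ have the limits $0$, $1$, $1$, $0$ there. The existence of such a $\rho$ implies (iii). If (iii) holds, we can take $\rho=1/(z\beta)$. It remains to apply Lemma \ref{lem:local} and formula \eqref{dim}.
\end{proof}

Let $s\in\sW_+$ be nonzero, let $\omega\in\BT$, and consider the data
\begin{equation}\label{family}
\alpha=zs,\quad\beta=s,\quad\gamma^*=\omega s,\quad\delta^*=\omega zs .
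\end{equation}
They always satisfy (i), and they satisfy (iii) only for $\omega=1$. The choice $s=1$, $\omega=-1$ shows that the equality $b_0=c_0^*$ does not follow from \eqref{ids}. The next two examples show that neither (E2) nor (E3) can be omitted from Theorem \ref{thm:main}.

\begin{exa}\label{ex:power}
Take $s=z^l$ in \eqref{family}, with $l\geq1$. Then (E1) and (E2) hold. For $\omega=1$ the solutions are
\[
g=x+z^l-z^{2l+1},\qquad x\mbox{ a polynomial with }\deg x<l .
\]
So every positive integer occurs as the dimension \eqref{dim}. For $\omega=-1$ we have
\[
C=-z^{l-1}\begin{bmatrix}z&2\\0&z\end{bmatrix}.
\]
The implication in (E3) holds for all $k<l$, but it fails for $\la=0$ and $k=l$, and there is no solution. Thus root functions of arbitrarily high order are needed. The partial multiplicities of $A$ and $B$ are the same for both values of $\omega$. Hence, in contrast to Theorem \ref{thm:regular}, they do not decide solvability.
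\end{exa}

\begin{exa}\label{ex:boundary}
Take $s=(1-z)^\theta$ with $\theta>0$, and $\omega=1$. Condition (E1) holds. So does (E3), because
\[
C=\begin{bmatrix}-s&0\\0&s\end{bmatrix}=\begin{bmatrix}0\\1\end{bmatrix}A-B\begin{bmatrix}1&0\end{bmatrix}.
\]
By item (ii) of Theorem \ref{thm:scalar}, a solution exists if and only if $\theta$ is an integer. For $\theta=1$ the unique solution is $g=1+z^2$. The operator $\Omega$ in \eqref{Omega} is then not invertible: it annihilates the pair of coefficient sequences of $z$ and $-z^{-1}$.
\end{exa}

\begin{exa}
For matrix data $\det\alpha$ and $\det\delta$ may vanish identically, so that quotients such as $\gamma\alpha^{-1}$ are not available. Let $p=q=2$ and
\[
\alpha=\begin{bmatrix}-1&-z\\0&0\end{bmatrix},\quad
\beta=\gamma^*=\begin{bmatrix}z&1\\1&0\end{bmatrix},\quad
\delta=\begin{bmatrix}-1&-z^{-1}\\0&0\end{bmatrix}.
\]
Multiplying out shows that $g=\beta$ satisfies \eqref{incl1} and \eqref{incl2}. It is the only solution, since $A$ has rank $2$ everywhere. Here $D=\diag(-1,0,1,0)$, and as columns of $T$ one can take the third and the second unit vector. The ingredients of \eqref{allsol} are
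\[
\sigma=\begin{bmatrix}-z^{-1}&0\\0&0\end{bmatrix},\qquad\Lambda=\{0\},\qquad\rho_0=\frac1z\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
\end{exa}

\section{The polynomial case}\label{sec:poly}

For polynomial data with $a_0$ and $d_0$ invertible, the identities \eqref{ids} alone guarantee solvability \cite[Theorem 9.1]{HKS1}. The following theorem covers all polynomial data.

\begin{thm}
Let $\alpha$, $\beta$, $\gamma^*$ and $\delta^*$ be matrix polynomials. The twofold EG inverse problem is solvable if and only if
\begin{itemize}
\item[\textup{(i)}] condition \textup{(E1)} holds;
\item[\textup{(ii)}] $\dim\Ker a_0=\dim\Ker d_0$, and $\alpha N$ is one-to-one at some point of $\BT$;
\item[\textup{(iii)}] condition \textup{(E3)} holds at the point $\la=0$.
\end{itemize}
In that case all solutions are rational, and the polynomial solutions form a nonempty affine space of dimension $\sum_{i=1}^q\sum_{j=1}^p\min(\mu_i(0),\kappa_j(0))$.
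\end{thm}

\begin{proof}
Assume (E1). Then $F^*F=2(\alpha N)^*\alpha N$ on $\BT$. The minors of $F$ are Laurent polynomials, and if they are not all zero, a greatest common divisor serves as $\pi$. Hence (E2) is equivalent to (ii).

Now assume (i) and (ii). The function $\sigma$ is rational, and by \eqref{phipsi}
\[
\phi+B\,\frac\sigma z=\frac{A^*-E_1}{z}\ands\psi+\frac\sigma z\,A=\frac{B^*-E_2}{z}.
\]
The right hand sides are Laurent polynomials. So $\sigma/z$ is admissible at every $\la\neq0$ in $\BD$, and by Lemma \ref{lem:local} condition (E3) is equivalent to (iii). This proves the criterion for solvability. The solutions are rational by \eqref{allsol}.

A solution $g$ is a polynomial if and only if $g^*$ has no pole in $\BD\setminus\{0\}$. The functions $\sigma/z$ and $\sigma_-/z$ have the same principal parts in $\BD$. Hence, by \eqref{allsol}, $g$ is a polynomial if and only if $\rho_\la$ is the principal part of $\sigma/z$ for each nonzero $\la\in\Lambda$. As we have just seen, this choice is admissible. The parameters at $\la=0$ remain free, which gives the stated dimension.
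\end{proof}

Polynomial data can also have solutions that are not polynomials. For the data \eqref{family} with $s=z-\frac12$ and $\omega=1$ there is exactly one polynomial solution. The other solutions are obtained from it by adding constant multiples of $(2-z)^{-1}$.

\begin{thebibliography}{99}

\bibitem{EG92}
R.L. Ellis and I. Gohberg, Orthogonal systems related to infinite Hankel matrices, \emph{J. Funct. Anal.} \textbf{109} (1992), 155--198.

\bibitem{EG03}
R.L. Ellis and I. Gohberg, \emph{Orthogonal Systems and Convolution Operators}, Oper. Theory Adv. Appl. \textbf{140}, Birkh\"auser, Basel, 2003.

\bibitem{EGL95}
R.L. Ellis, I. Gohberg and D.C. Lay, Infinite analogues of block Toeplitz matrices and related orthogonal functions, \emph{Integral Equations Operator Theory} \textbf{22} (1995), 375--419.

\bibitem{GKL07}
I. Gohberg, M.A. Kaashoek and L. Lerer, The inverse problem for orthogonal Krein matrix functions, \emph{Funct. Anal. Appl.} \textbf{41} (2007), 115--125.

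\bibitem{GK58}
I. Gohberg and M.G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \emph{Amer. Math. Soc. Transl.} (2) \textbf{14} (1960), 217--287.

\bibitem{GL88}
I. Gohberg and L. Lerer, Matrix generalizations of M.G. Krein theorems on orthogonal polynomials, in: \emph{Orthogonal Matrix-valued Polynomials and Applications}, Oper. Theory Adv. Appl. \textbf{34}, Birkh\"auser, Basel, 1988, 137--202.

\bibitem{HKS1}
S. ter Horst, M.A. Kaashoek and F. van Schagen, The discrete twofold Ellis-Gohberg inverse problem, \emph{J. Math. Anal. Appl.} (2017), doi:10.1016/j.jmaa.2017.02.072; arXiv:1804.08604.

\bibitem{HKS2}
S. ter Horst, M.A. Kaashoek and F. van Schagen, The twofold Ellis-Gohberg inverse problem in an abstract setting and applications, doi:10.1007/978-3-030-11614-9\_8; arXiv:1804.08520.

\bibitem{HKS3}
S. ter Horst, M.A. Kaashoek and F. van Schagen, The twofold Ellis-Gohberg inverse problem for rational matrix functions on the real line, hdl.handle.net/10394/35819.

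\bibitem{KvS13}
M.A. Kaashoek and F. van Schagen, Ellis-Gohberg identities for certain orthogonal functions II: Algebraic setting and asymmetric versions, \emph{Math. Proc. R. Ir. Acad.} \textbf{113A} (2013).

\bibitem{KvS14}
M.A. Kaashoek and F. van Schagen, The inverse problem for Ellis-Gohberg orthogonal matrix functions, \emph{Integral Equations Operator Theory} \textbf{80} (2014), 527--555.

\bibitem{KvS19}
M.A. Kaashoek and F. van Schagen, Onefold and twofold Ellis-Gohberg inverse problems for scalar Wiener class functions, in: \emph{Positivity and Noncommutative Analysis}, Springer, 2019.

\bibitem{Roth}
W.E. Roth, The equations $AX-YB=C$ and $AX-XB=C$ in matrices, \emph{Proc. Amer. Math. Soc.} \textbf{3} (1952), 392--396.

\end{thebibliography}

\end{document}
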